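\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathsf{i}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Ehf}{\mathbb{E}^{\operatorname{h-fl}}}
\newcommand{\Phf}{\mathbb{P}^{\operatorname{h-fl}}}

\title{A short proof of the one-point asymptotics for half-flat ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Dimitrov and Murthy: for the asymmetric simple exclusion process (ASEP) with half-flat initial condition and strong enough asymmetry, the one-point distributions of the height function converge to those of the Airy$_{2\to1}$ process. The only input about ASEP is the moment formula of Ortmann, Quastel and Remenik. We integrate the $k$-th term of the resulting series over circles whose radii depend on $k$, and one pointwise bound then justifies both the termwise limit and the summation. The argument applies whenever the ratio of the jump rates is at most $10^{-4}$.
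\end{abstract}

\maketitle
\tableofcontents

%======================================================================
\section{Introduction and main results}\label{Section1}

\subsection{Preface}\label{Section1.1}
In the \emph{asymmetric simple exclusion process} (ASEP), which goes back in the probability literature to Spitzer \cite{Spi70}, particles on $\mathbb{Z}$ jump one step to the right at rate $p$ and one step to the left at rate $q=1-p$, and jumps onto occupied sites are cancelled. For $p\ne q$ the model belongs to the Kardar--Parisi--Zhang (KPZ) universality class. Its height function fluctuates on the scale $t^{1/3}$, with a limit law that depends on the initial condition. This paper concerns the \emph{half-flat} initial condition, in which the occupied sites are $2,4,6,\dots$.

For $p=0$, Borodin--Ferrari--Sasamoto \cite{BFS08} showed that the fluctuations near the origin are governed by the Airy$_{2\to1}$ process. For $0<p<q$, Ortmann--Quastel--Remenik \cite{OQR16} found exact moment formulas and derived the same one-point limit formally. Their generating series is not a Fredholm determinant, because its $k$-th term contains a product over pairs of variables that can be as large as $e^{ck^2}$. Dimitrov--Murthy \cite{DM24} controlled this product, and so proved the limit, when $\tau=p/q$ is small enough.

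There is also a line of work on convergence to the KPZ fixed point of \cite{MQR21}. Quastel--Sarkar \cite{QS23} approached this by comparison with the case $p=0$. Aggarwal--Corwin--Hegde \cite{ACH24b} proved it for all $\tau\in(0,1)$ and for general upper semicontinuous initial data of at most linear growth. Together with \cite{QR13}, their theorem contains the half-flat limit. It rests on the convergence of colored ASEP to the directed landscape \cite{ACH24a}.

Our aim is to prove the theorem of \cite{DM24} in a few pages, using only the moment formula and elementary complex analysis. The idea is to use circles at distance of order $\delta$ from the unit circle and to leave $\delta$ free. At angle $\theta$, each pair of integration variables in the $k$-th term then contributes three exponents. Up to constants, they are at most
\[
\underbrace{t\delta^3-t\delta\theta^2}_{\text{phase}},\qquad
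\underbrace{\tau k(\delta^2+\theta^2)}_{\text{product over pairs}},\qquad
\underbrace{-\delta k}_{\text{determinant}}.
\]
We take $\delta$ of order $k/t$, truncated below at order $t^{-1/3}$ and above at $1/3$. For $k<t$ the term $-t\delta\theta^2$ absorbs $\tau k\theta^2$, and the determinant absorbs what is left, up to a constant. For $k\ge t$ the determinant absorbs everything.

\subsection{Exact formulas for half-flat ASEP}\label{Section1.2}

\begin{definition}\label{DefASEP}
Let $p\in(0,1/2)$, $q=1-p$, $\tau=p/q$ and $\gamma=q-p$. Let $\eta_t\in\{0,1\}^{\mathbb{Z}}$ be ASEP started from $\eta_0(x)=\mathbf{1}\{x\in\{2,4,6,\dots\}\}$, with law $\Phf$ and expectation $\Ehf$. The particle count and the \emph{height function} are
\[
N_x(t)=\sum_{y\le x}\eta_t(y),\qquad h(t,x)=2N_x(t)-x .
\]
\end{definition}

We write $(a)_\infty=\prod_{j\ge0}(1-a\tau^j)$ and $(\tau;\tau)_m=\prod_{j=1}^m(1-\tau^j)$. All circles are positively oriented. For $t>0$, $x\in\mathbb{Z}$ and $\vec w,\vec z\in\mathbb{C}^k$, let
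\begin{equation}\label{DefPhi}
\begin{split}
\Phi_k(\vec w,\vec z)=\det\left[\frac{1}{w_a-z_b}\right]_{a,b=1}^k
&\prod_{a=1}^k\frac{e^{t/(1+w_a)}}{e^{t/(1+z_a)}}\left(\frac{1+z_a}{1+w_a}\right)^{x}\frac{(-w_a)_\infty(z_a^2)_\infty}{(-z_a)_\infty(w_az_a)_\infty}\\
\times&\prod_{1\le a<b\le k}\frac{(w_aw_b)_\infty(z_az_b)_\infty}{(w_az_b)_\infty(z_aw_b)_\infty}.
\end{split}
\end{equation}
The following is the one result about ASEP that we take from the literature. It is also the starting point of \cite{DM24}.

\begin{proposition}[{\cite[Theorem 1.3]{OQR16}}]\label{PropOQR}
For $m\ge1$ and $1<R<\tau^{-1/2}$,
\[
\frac{\Ehf\big[\tau^{mN_x(t/\gamma)}\big]}{(\tau;\tau)_m}
=\sum_{k=1}^m\frac1{k!}\sum_{\substack{n_1,\dots,n_k\ge1\\ n_1+\dots+n_k=m}}
\oint_{|w_a|=R}\Phi_k\big(\vec w,(\tau^{n_1}w_1,\dots,\tau^{n_k}w_k)\big)\prod_{a=1}^k\frac{dw_a}{2\pi\ii}.
\]
\end{proposition}

\begin{remark}
In \cite{OQR16} the exponent $x$ in \eqref{DefPhi} is printed as $x-1$. That version gives the moments of $\tau^{N_{x-1}}$, because the geometric sum in the proof of \cite[Proposition 3.2]{OQR16} is evaluated over sites up to $x-1$. (The case $t=0$, $m=1$, $x=2$ shows the difference.) Our proof works with either exponent, since it only uses that the exponent is an integer of the form $\alpha t^{2/3}+O(1)$.
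\end{remark}

\subsection{The Airy$_{2\to1}$ process}\label{Section1.3}
For $a\in\mathbb{R}$ and $\phi\in(0,\pi)$, let $C_{a,\phi}=\{a+\xi e^{\pm\ii\phi}:\xi\ge0\}$, oriented upward. Thus $C_{a,\pi/2}$ is a vertical line. We only need the one-point case of \cite[Definition 2.1]{BFS08}, which we write with the contours used in \cite{DM24}.

\begin{definition}\label{DefAiry}
For $s\in\mathbb{R}$ let $P(W)=W^3/3+sW^2$ and
\begin{equation}\label{DefK}
K_s(\lambda,\mu)=\frac{1}{(2\pi\ii)^2}\int_{C_{1,\pi/4}}dW\int_{C_{0,3\pi/4}}dZ\;\frac{e^{P(W)-\mu W}}{e^{P(Z)-\lambda Z}}\cdot\frac{2W}{W^2-Z^2}.
\end{equation}
Let $F_s(\ell)$ be the Fredholm determinant of $K_s$ on $(\ell,\infty)$, that is,
\begin{equation}\label{DefF}
F_s(\ell)=1+\sum_{k=1}^\infty\frac{(-1)^k}{k!}\int_{(\ell,\infty)^k}\det\big[K_s(\lambda_a,\lambda_b)\big]_{a,b=1}^k\,d\vec\lambda .
\end{equation}
The marginals of the Airy$_{2\to1}$ process are $\mathbb{P}(\mathcal{A}_{2\to1}(s)\le y)=F_s(y-s^2\mathbf{1}\{s\le0\})$.
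\end{definition}

\subsection{Main result}\label{Section1.4}
The following is the main theorem of \cite{DM24}, with an explicit threshold for $\tau$.

\begin{theorem}\label{MainThm}
In the setting of Definition \ref{DefASEP}, suppose that $\tau\in(0,10^{-4}]$. Then for all $\alpha,y\in\mathbb{R}$,
\begin{equation}\label{MainEq}
\begin{split}
&\lim_{t\to\infty}\Phf\left(\frac{t/2+t^{1/3}(\alpha^2/2)\mathbf{1}\{\alpha\le0\}-h(t/\gamma,\lfloor\alpha t^{2/3}\rfloor)}{t^{1/3}}\le y\right)\\
&\qquad=\mathbb{P}\big(2^{-1/3}\mathcal{A}_{2\to1}(2^{-1/3}\alpha)\le y\big).
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
The threshold in \cite{DM24} is not computed, but is at most $e^{-8\pi}$. We have not optimized ours. Like that of \cite{DM24}, our argument does not reach all $\tau\in(0,1)$, for which one should consult \cite{ACH24b}.
\end{remark}

\begin{remark}\label{RemCompare}
Several ingredients come from earlier work. The plan of taking a termwise limit of the $\tau$-Laplace transform is that of \cite{OQR16,DM24}. Playing the decay of a Cauchy determinant against the product over pairs, for small $\tau$, is an idea of \cite{Dim23,DM24}, and the identity \eqref{Cauchy} is also used in \cite{DM24}. Contours depending on $k$, different from ours, were proposed in \cite{OQR16}; the difficulties with them are described in \cite[Section 2.2]{DM24}. The summation by a bilateral series in Section \ref{Section2.2} is the device of Tracy--Widom \cite[Section V]{TW09} for step initial data. Section \ref{Section3.2} is a variant of \cite[Lemma 4.1.39]{BC14}.

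The simplification comes from using the decay $e^{-\delta k(k-1)/2}$ of the determinant at every scale $\delta$, and from matching $\delta$ to $k/t$. In \cite{DM24} this decay is used only on fixed circles. The range $k\le t$ is treated there on separate steepest descent contours, where one has to determine the sign of the quadratic part of the product over pairs. Here an absolute bound on that product is enough, and Lemmas \ref{LemmaDG} and \ref{LemmaPhase} take the place of the fifteen lemmas in \cite[Sections 4 and 5]{DM24}. We also need no Mellin--Barnes integrals and no regularity properties of $F_s$.
\end{remark}

\subsection*{Outline}
Section \ref{Section2} turns the moments into a series of integrals over circles. Section \ref{Section3} states the limit of this series as Proposition \ref{PropLimit} and deduces Theorem \ref{MainThm}. Section \ref{Section4} proves Proposition \ref{PropLimit}. From now on $\tau\le10^{-4}$, and $N$ stands for $N_x(t/\gamma)$.

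%======================================================================
\section{Prelimit formula}\label{Section2}

\subsection{Definitions and notation}\label{Section2.1}
For $\delta\in(0,1/3]$ let
\[
\mathbb{T}_\delta^k=\big\{(\vec w,\vec z):|w_a|=e^{\delta},\ |z_a|=e^{-3\delta}\text{ for }a=1,\dots,k\big\}.
\]
On this torus we write $w_a=e^{u_a}$ and $z_a=e^{v_a}$ with $|\IM u_a|,|\IM v_a|\le\pi$. Note that
\begin{equation}\label{Diam}
|u_a-v_a|^2\le 16/9+4\pi^2\le42 .
\end{equation}

The Cauchy determinant formula, applied to the points $w_a+w_a^{-1}$ and $z_b+z_b^{-1}$, gives
\begin{equation}\label{Cauchy}
D_k:=\det\left[\frac{1}{(w_a-z_b)(1-w_az_b)}\right]_{a,b=1}^k
=\frac{\prod_{a<b}(w_a-w_b)(z_b-z_a)(1-w_aw_b)(1-z_az_b)}{\prod_{a,b}(w_a-z_b)(1-w_az_b)},
\end{equation}
because $z+z^{-1}-w-w^{-1}=(w-z)(1-wz)/(wz)$. Now expand the Cauchy determinant in \eqref{DefPhi} and split off the first factor of each symbol $(\cdot)_\infty$. By \eqref{Cauchy} we obtain
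\begin{equation}\label{Factor}
\Phi_k(\vec w,\vec z)=D_k\,G_k\prod_{a=1}^k(1-z_a^2)\,g(w_a,z_a)\,\frac{f(w_a)}{f(z_a)},
\end{equation}
where
\[
G_k=\prod_{a<b}\frac{(\tau w_aw_b)_\infty(\tau z_az_b)_\infty}{(\tau w_az_b)_\infty(\tau z_aw_b)_\infty},\qquad
g(w,z)=\frac{(-\tau w)_\infty(\tau z^2)_\infty}{(-\tau z)_\infty(\tau wz)_\infty},\qquad
f(w)=\frac{e^{t/(1+w)}}{(1+w)^{x-1}}.
\]
The function $g$ is continuous and bounded for $|w|,|z|\le2$, and $g(1,1)=1$. The next lemma, proved in Section \ref{Section2.3}, bounds the two factors that couple different indices.

\begin{lemma}\label{LemmaDG}
For $k\ge1$ and $\delta\in(0,1/3]$ we have on $\mathbb{T}^k_\delta$
\[
|D_k|\le k^{k/2}\delta^{-2k}e^{-\delta k(k-1)/2},\qquad
|G_k|\le\exp\Big(2\tau k\sum_{a=1}^k|u_a-v_a|^2\Big).
\]
\end{lemma}

Finally, for $1<|\rho|<\tau^{-1}$ let
\[
S(\rho)=\sum_{j\in\mathbb{Z}}\frac{\rho^j}{1+\tau^{-j}}.
\]
Subtracting $\sum_{j<0}\rho^j=1/(\rho-1)$ term by term, we get
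\begin{equation}\label{SBound}
\left|S(\rho)-\frac1{\rho-1}\right|\le\sum_{j\in\mathbb{Z}}(4\tau)^{|j|}\le2\qquad\text{for }1<|\rho|\le4.
\end{equation}
On $\mathbb{T}_\delta^k$ we have $|w_a/z_a|=e^{4\delta}<4$, and therefore $|S(w_a/z_a)|\le(4\delta)^{-1}+2\le\delta^{-1}$.

\begin{proposition}\label{PropSeries}
Let $t>0$ and $x,M\in\mathbb{Z}$. Then
\begin{equation}\label{Series}
\Ehf\left[\frac{1}{(-\tau^{N-M})_\infty}\right]=1+\sum_{k=1}^\infty I_k,
\end{equation}
where
\begin{equation}\label{DefIk}
I_k=\frac{(-1)^k}{k!}\oint_{\mathbb{T}_\delta^k}\Phi_k(\vec w,\vec z)\prod_{a=1}^k\Big(\frac{w_a}{z_a}\Big)^{M}S\Big(\frac{w_a}{z_a}\Big)\frac{dw_a}{2\pi\ii}\frac{dz_a}{2\pi\ii z_a}.
\end{equation}
The value of $I_k$ does not depend on $\delta\in(0,1/3]$.
\end{proposition}

\subsection{Proof of Proposition \ref{PropSeries}}\label{Section2.2}
The integrand in \eqref{DefIk} is analytic near $\mathbb{T}_\delta^k$ for every $\delta\in(0,1/3]$, so $I_k$ is independent of $\delta$ by Cauchy's theorem. We may therefore take $\delta=1/3$. Since $84\tau<1/6$, Lemma \ref{LemmaDG}, \eqref{Diam} and \eqref{Factor} give a constant $A=A(t,x)$ such that
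\begin{equation}\label{Crude}
|\Phi_k|\le A^kk^{k/2}\quad\text{on }\mathbb{T}^k_{1/3},\text{ for all }k\ge1.
\end{equation}

\medskip\noindent\textbf{Step 1.} We first reduce to small values of the Laplace variable. For $\RE\zeta>0$ let
\[
S_\zeta(\rho)=\sum_{j\in\mathbb{Z}}\frac{\zeta\tau^j}{1+\zeta\tau^j}\,\rho^j ,
\]
and let $I_k(\zeta)$ be \eqref{DefIk} with $\rho^MS(\rho)$ replaced by $S_\zeta(\rho)$. A shift of the index shows that $S_{\tau^{-M}}(\rho)=\rho^MS(\rho)$. It is thus enough to prove that
\begin{equation}\label{SeriesZeta}
\Ehf\left[\frac{1}{(-\zeta\tau^{N})_\infty}\right]=1+\sum_{k=1}^\infty I_k(\zeta)\qquad\text{for }\RE\zeta>0.
\end{equation}
The left side is analytic in $\zeta$, being an average of analytic functions bounded by $1$. The coefficients of $S_\zeta$ have modulus at most $\min(1,|\zeta|\tau^j)$. Hence, on $|\rho|=e^{4/3}$, the function $S_\zeta(\rho)$ is analytic and locally uniformly bounded in $\zeta$. By \eqref{Crude} the right side of \eqref{SeriesZeta} converges locally uniformly, so it is analytic as well. We may therefore assume that $\zeta\in(0,1)$.

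\medskip\noindent\textbf{Step 2.} Fix $\zeta\in(0,1)$. For $|w_1|=\dots=|w_k|=e^{1/3}$, the function $\Phi_k(\vec w,\cdot)$ is analytic on the closed polydisc $\{|z_a|\le e^{-1}\}$, which contains all the points $(\tau^{n_1}w_1,\dots,\tau^{n_k}w_k)$ with $n_a\ge1$. By the maximum principle, \eqref{Crude} holds at these points too. Euler's identity $1/(b)_\infty=\sum_{m\ge0}b^m/(\tau;\tau)_m$ for $|b|<1$ and Proposition \ref{PropOQR} with $R=e^{1/3}$ now give
\[
\Ehf\left[\frac{1}{(-\zeta\tau^{N})_\infty}\right]
=1+\sum_{k=1}^\infty\frac1{k!}\sum_{n_1,\dots,n_k\ge1}\oint_{\mathbb{T}^k_{1/3}}\Phi_k(\vec w,\vec z)\prod_{a=1}^k\frac{(-\zeta)^{n_a}}{z_a-\tau^{n_a}w_a}\frac{dw_a}{2\pi\ii}\frac{dz_a}{2\pi\ii}.
\]
Here we used Cauchy's formula in each $z_a$, and the rearrangement is allowed because the sum converges absolutely by \eqref{Crude}. Expanding in geometric series,
\[
\sum_{n\ge1}\frac{(-\zeta)^n}{z-\tau^nw}
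=\frac1z\sum_{j\ge0}\Big(\frac wz\Big)^j\sum_{n\ge1}(-\zeta\tau^j)^n
=-\frac1z\sum_{j\ge0}\frac{\zeta\tau^j}{1+\zeta\tau^j}\Big(\frac wz\Big)^j .
\]
We may extend the last sum to all $j\in\mathbb{Z}$, since the terms with $j<0$ are analytic in $z$ and so integrate to zero against $\Phi_k$. The expression then becomes $-S_\zeta(w/z)/z$, and \eqref{SeriesZeta} follows. \qed

\subsection{Proof of Lemma \ref{LemmaDG}}\label{Section2.3}
Let $H(\lambda)$ be $D_k$ with $\vec z$ replaced by $\lambda\vec z$. For $|\lambda|\le e^\delta$ we have
\[
|w_a-\lambda z_b|\,|1-\lambda w_az_b|\ge(e^\delta-1)(1-e^{-\delta})\ge\delta^2 .
\]
So $H$ is analytic on this disc, and $|H|\le k^{k/2}\delta^{-2k}$ there by Hadamard's inequality. The factor $\prod_{a<b}(z_b-z_a)$ in \eqref{Cauchy} shows that $H$ vanishes to order at least $k(k-1)/2$ at $\lambda=0$. The Schwarz lemma gives the stated bound on $D_k=H(1)$.

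For $G_k$ we use $\log(b)_\infty=-\sum_{n\ge1}\frac{b^n}{n(1-\tau^n)}$, which yields
\[
\log G_k=-\sum_{n\ge1}\frac{\tau^n}{n(1-\tau^n)}\sum_{a<b}(w_a^n-z_a^n)(w_b^n-z_b^n).
\]
Since $|w_a^n-z_a^n|\le ne^{n/3}|u_a-v_a|$ and $e^{2/3}<2$, we conclude that
\[
|\log G_k|\le\sum_{n\ge1}\frac{n(2\tau)^n}{1-\tau}\cdot\frac12\Big(\sum_{a=1}^k|u_a-v_a|\Big)^2\le4\tau\cdot\frac k2\sum_{a=1}^k|u_a-v_a|^2 .
\]
This proves the second bound. \qed

%======================================================================
\section{Weak convergence}\label{Section3}

\subsection{The key proposition}\label{Section3.1}

\begin{definition}\label{DefScale}
Fix $\alpha,r\in\mathbb{R}$, and put $s=2^{-1/3}\alpha$ and $\ell=2^{4/3}r$. Let $x=\lfloor\alpha t^{2/3}\rfloor$, and let $M=M(t)$ be any integers such that
\[
M=\frac t4+\frac{x-1}2-r_t\,t^{1/3}\qquad\text{with }r_t\to r\text{ as }t\to\infty.
\]
\end{definition}

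\begin{proposition}\label{PropLimit}
In the setting of Definition \ref{DefScale},
\[
\lim_{t\to\infty}\Ehf\left[\frac{1}{(-\tau^{N-M})_\infty}\right]=F_s(\ell).
\]
\end{proposition}

\subsection{Proof of Theorem \ref{MainThm}}\label{Section3.2}
Take $r=y/2-(\alpha^2/4)\mathbf{1}\{\alpha\le0\}$. Then $\ell=2^{1/3}y-s^2\mathbf{1}\{s\le0\}$, so the right side of \eqref{MainEq} is $F_s(\ell)$. Since $h=2N-x$, the event on the left side is $\{N\ge m\}$, where $m=\lceil t/4+x/2-rt^{1/3}\rceil$.

The function $\varphi(j)=1/(-\tau^j)_\infty$ increases from $0$ to $1$ as $j$ goes from $-\infty$ to $\infty$. With $n=\lfloor t^{1/6}\rfloor$ we therefore have
\[
\varphi(N-m-n)-\varphi(-n)\le\mathbf{1}\{N\ge m\}\le\varphi(N-m+n)+1-\varphi(n).
\]
Both $M=m+n$ and $M=m-n$ satisfy Definition \ref{DefScale} with the same $r$. By Proposition \ref{PropLimit}, the expectations of both outer expressions tend to $F_s(\ell)$. \qed

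%======================================================================
\section{Asymptotic analysis}\label{Section4}

\subsection{A preliminary estimate}\label{Section4.1}
We work in the setting of Definition \ref{DefScale}. Put $L=100(1+|\alpha|+|r|)$, and let $t$ be so large that
\begin{equation}\label{LargeT}
Lt^{-1/3}\le1/3,\qquad|x-1|\le Lt^{2/3}/100,\qquad|r_t|\le L^2/100 .
\end{equation}
For $\RE u\ne0$ and $|\IM u|\le\pi$ define, with the principal logarithm,
\begin{equation}\label{DefPsi}
\psi(u)=\frac t2\Big(\frac u2-\tanh\frac u2\Big)-(x-1)\log\cosh\frac u2-r_t\,t^{1/3}u .
\end{equation}
Since $1/(1+e^u)=\frac12-\frac12\tanh\frac u2$ and $1+e^u=2e^{u/2}\cosh\frac u2$, we have
\begin{equation}\label{PsiRole}
\frac{f(w)}{f(z)}\Big(\frac wz\Big)^M=e^{\psi(u)-\psi(v)}\qquad\text{for }w=e^u,\ z=e^v.
\end{equation}
The following bound is proved in Section \ref{Section4.3}.

\begin{lemma}\label{LemmaPhase}
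Let $Lt^{-1/3}\le\delta\le1/3$, and let $u=\delta+\ii\theta$ and $v=-3\delta+\ii\theta'$ with $|\theta|,|\theta'|\le\pi$. Then
\[
\RE[\psi(u)-\psi(v)]\le t\delta^3-\frac{t\delta}{200}(\theta^2+\theta'^2).
\]
\end{lemma}

\subsection{Proof of Proposition \ref{PropLimit}}\label{Section4.2}
We evaluate the term $I_k$ of \eqref{Series} on $\mathbb{T}^k_\delta$, where
\[
\delta=\delta(k,t)=\begin{cases}\max\big(Lt^{-1/3},\,k/(3t)\big)&\text{if }k<t,\\[2pt] 1/3&\text{if }k\ge t.\end{cases}
\]
Substitute $u_a=\delta U_a$ and $v_a=\delta V_a$. By \eqref{Factor} and \eqref{PsiRole},
\[
I_k=\frac{(-1)^k}{k!}\int_{(1+\ii\mathbb{R})^k}\int_{(-3+\ii\mathbb{R})^k}J_{k,t}\;\frac{d\vec V\,d\vec U}{(2\pi\ii)^{2k}},
\]
where
\[
J_{k,t}=\delta^{2k}D_k\,G_k\prod_{a=1}^k(1-z_a^2)\,S(w_a/z_a)\,w_a\,g(w_a,z_a)\,e^{\psi(u_a)-\psi(v_a)}
\]
if all the $U_a,V_a$ have imaginary part in $[-\pi/\delta,\pi/\delta]$, and $J_{k,t}=0$ otherwise.

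\medskip\noindent\textbf{Step 1.} We bound $J_{k,t}$ uniformly in $t$. The main point is that, for $u,v$ as in Lemma \ref{LemmaPhase},
\begin{equation}\label{Balance}
\RE[\psi(u)-\psi(v)]+2\tau k|u-v|^2-\frac{\delta k}{2}\le2L^3-\frac{t\delta}{400}(\theta^2+\theta'^2).
\end{equation}
If $k\ge t$, this follows from Lemma \ref{LemmaPhase}, because \eqref{Diam} gives
\[
t\delta^3+2\tau k|u-v|^2\le k/27+84\tau k\le k/6=\delta k/2 .
\]
If $k<t$, then $k\le3t\delta$, and so
\[
2\tau k|u-v|^2\le6\tau t\delta\,(16\delta^2+2\theta^2+2\theta'^2)\le t\delta^3+\frac{t\delta}{400}(\theta^2+\theta'^2).
\]
By Lemma \ref{LemmaPhase} it remains to check that $2t\delta^3\le2L^3+\delta k/2$. This is clear if $\delta=Lt^{-1/3}$. If $\delta=k/(3t)$, then $2t\delta^3=2\delta k^2/(9t)\le\delta k/2$. This proves \eqref{Balance}.

Next, $|1-z_a^2|\le2\delta|V_a|$ because $\RE v_a<0$. We also have $|S(w_a/z_a)|\le\delta^{-1}$, and $w_ag(w_a,z_a)$ is bounded. Combining these facts with Lemma \ref{LemmaDG}, \eqref{Balance} and $t\delta^3\ge1$, we get
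\begin{equation}\label{Dominate}
|J_{k,t}|\le k^{k/2}\prod_{a=1}^kB\,|V_a|\exp\Big(-\frac{(\IM U_a)^2+(\IM V_a)^2}{400}\Big),
\end{equation}
where $B$ depends only on $L$. The right side does not depend on $t$. Its integral equals $B_1^kk^{k/2}$ for a constant $B_1$, and $\sum_kB_1^kk^{k/2}/k!<\infty$. By dominated convergence, the limit $t\to\infty$ in \eqref{Series} may be taken inside both the sum and the integrals.

\medskip\noindent\textbf{Step 2.} We find the pointwise limit of $J_{k,t}$. Fix $k$, $\vec U$ and $\vec V$. For large $t$ we have $\delta=Lt^{-1/3}$, so $w_a,z_a\to1$. Hence $G_k\to1$ and $w_ag(w_a,z_a)\to1$. Using \eqref{SBound} for the second limit below, we also have
\[
\delta^{2k}D_k\to\det\left[\frac1{V_b^2-U_a^2}\right]_{a,b=1}^k,\qquad
(1-z_a^2)\,S(w_a/z_a)\to\frac{-2V_a}{U_a-V_a}.
\]
Put $c=2^{-4/3}L$, $Z_a=-cU_a$ and $W_a=-cV_a$. Taylor expansion of \eqref{DefPsi} gives
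\[
\psi(\delta U_a)\to\frac{L^3U_a^3}{48}-\frac{\alpha L^2U_a^2}{8}-rLU_a=-P(Z_a)+\ell Z_a,
\]
with $P$ as in Definition \ref{DefAiry}. In the same way $\psi(\delta V_a)\to-P(W_a)+\ell W_a$. In the new variables the powers of $c$ cancel, and so do the $2k$ reversals of orientation. We find that
\begin{equation}\label{LimitTerm}
I_k\to\frac{(-1)^k}{k!}\int_{(3c+\ii\mathbb{R})^k}\int_{(-c+\ii\mathbb{R})^k}
\det\left[\frac{2W_b}{W_b^2-Z_a^2}\right]_{a,b=1}^k\prod_{a=1}^k\frac{e^{P(W_a)-\ell W_a}}{e^{P(Z_a)-\ell Z_a}\,(W_a-Z_a)}\,\frac{d\vec Z\,d\vec W}{(2\pi\ii)^{2k}}.
\end{equation}

\medskip\noindent\textbf{Step 3.} We identify \eqref{LimitTerm} with the $k$-th term of \eqref{DefF}. First, the contours in \eqref{DefK} can be replaced by $W\in3c+\ii\mathbb{R}$ and $Z\in-c+\ii\mathbb{R}$. To see this, slide the $W$ contour to $C_{3c,\pi/4}$ and then the $Z$ contour to $C_{-c,3\pi/4}$. Then open the $Z$ contour, and after it the $W$ contour, into a vertical line. The poles $Z=\pm W$ are never met. While sliding, the integrand has cubic exponential decay. While opening, we have for $\phi\in[\pi/4,\pi/2]$
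\begin{align*}
\RE P(3c+\xi e^{\pm\ii\phi})&=\tfrac13\xi^3\cos3\phi+(3c+s)\,\xi^2\cos2\phi+O(1+\xi),\\
-\RE P(-c-\xi e^{\pm\ii\phi})&=\tfrac13\xi^3\cos3\phi+(c-s)\,\xi^2\cos2\phi+O(1+\xi).
\end{align*}
Here $c>|s|$, and the two cosines are nonpositive and never vanish together. So the integrand has at least Gaussian decay, uniformly in $\phi$, and the deformation is justified.

On the vertical lines $\RE(W_a-Z_a)=4c>0$, so that
\[
\frac{e^{-\ell(W_a-Z_a)}}{W_a-Z_a}=\int_\ell^\infty e^{-\lambda_a(W_a-Z_a)}\,d\lambda_a .
\]
Insert this in \eqref{LimitTerm}. Fubini's theorem applies, by the Gaussian decay and the bound $|W_b\pm Z_a|\ge2c$. Integrating $Z_a$ in row $a$ and $W_b$ in column $b$ of the determinant, we obtain
\[
\frac{(-1)^k}{k!}\int_{(\ell,\infty)^k}\det\big[K_s(\lambda_a,\lambda_b)\big]_{a,b=1}^k\,d\vec\lambda .
\]
By Step 1, the right side of \eqref{Series} therefore converges to $F_s(\ell)$. \qed

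\subsection{Proof of Lemma \ref{LemmaPhase}}\label{Section4.3}
Let $b\in\{\delta,-3\delta\}$. Then $Lt^{-1/3}\le|b|\le1$, so \eqref{LargeT} gives
\[
|x-1|\le t|b|/100,\qquad|r_t|\,t^{1/3}\le tb^2/100 .
\]
Using $|\frac b2-\tanh\frac b2|\le|b|^3/24$ and $0\le\log\cosh\frac b2\le b^2/8$, we get
\[
|\psi(b)|\le\Big(\frac1{48}+\frac1{800}+\frac1{100}\Big)t|b|^3\le\frac{t|b|^3}{28}.
\]
Hence $\psi(\delta)-\psi(-3\delta)\le t\delta^3$.

Now let $|\theta|\le\pi$ and put
\[
\sigma=\frac{\cosh b+1}{\cosh b+\cos\theta},\qquad\text{so that}\qquad\sigma-1\ge\frac{1-\cos\theta}{3}\ge\frac{\theta^2}{15}.
\]
We have $\RE\tanh\frac{b+\ii\theta}2=\sigma\tanh\frac b2$ and $|\cosh\frac{b+\ii\theta}2|^2=\sigma^{-1}\cosh^2\frac b2$. This gives the exact formula
\[
\RE\psi(b+\ii\theta)-\psi(b)=-\frac t2(\sigma-1)\tanh\frac b2+\frac{x-1}2\log\sigma .
\]
Since $\tanh(|b|/2)\ge|b|/3$ and $0\le\log\sigma\le\sigma-1$, it follows that
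\[
\operatorname{sgn}(b)\big[\RE\psi(b+\ii\theta)-\psi(b)\big]\le-\Big(\frac16-\frac1{200}\Big)t|b|(\sigma-1)\le-\frac{t\delta\theta^2}{200}.
\]
Adding this inequality for $b=\delta$, the same inequality for $b=-3\delta$ with $\theta'$ in place of $\theta$, and the bound $\psi(\delta)-\psi(-3\delta)\le t\delta^3$ proves the lemma. \qed

%======================================================================
\end{document}
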